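\documentclass[twoside,a4paper,reqno,12pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title[Commutators of $p$-elements]{Commutators of $p$-elements and a counterpart of Glauberman's $Z_p^*$-theorem}
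\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $x$ be a $p$-element of a finite group $G$. We prove that if $x\notin O_p(G)$, then some commutator $[x,g]$ is a nontrivial element of order prime to $p$. This settles, in a stronger form, a conjecture made by Guralnick and Robinson in 1993. The main tool is an equidistribution theorem for products of conjugates under a normal subgroup of odd order. We also answer a question of Flavell on the generation of simple groups by conjugates of a self-normalizing subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Several basic non-simplicity criteria produce a normal subgroup of a finite group $G$ from information about pairs of conjugates. Let $p$ be a prime and let $x\in G$ be a $p$-element. By the Baer--Suzuki theorem, $x$ lies in $O_p(G)$, the largest normal $p$-subgroup of $G$, as soon as every $\la x,x^g\ra$ is a $p$-group. By Glauberman's $Z_p^*$-theorem \cite{Glauberman,Ar,GR}, $x$ is central modulo $O_{p'}(G)$ as soon as it commutes with none of its other conjugates. A recent criterion of the same kind is due to Tong-Viet \cite{TV1}: if $H$ is an abelian $p$-subgroup with $\la H,H^g\ra\cap N_G(H)=H$ for all $g\in G$, then $G=N_G(H)O_{p'}(G)$.

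One would like to know how little information about the pair $(x,x^g)$ is really needed. Call an element \emph{$p$-singular} if $p$ divides its order, and \emph{$p$-regular} otherwise. The $Z_p^*$-theorem implies that $x$ is central modulo $O_{p'}(G)$ exactly when all the commutators $[x,g]=x^{-1}x^g$ are $p$-regular. The opposite extreme is the subject of the following conjecture. It goes back to Guralnick and Robinson \cite{GR}, was taken up by Guralnick, Tong-Viet and Tracey \cite{GTT}, and is listed as open in \cite[Remark 1.3]{TV2}.

\begin{conj*}
Let $x$ be an element of prime order $p$ in a finite group $G$. If every nontrivial commutator $[x,g]$ with $g\in G$ is $p$-singular, then $x\in O_p(G)$.
\end{conj*}

The conclusion is known under the much stronger assumption that every $[x,g]$ is a $p$-element. This is \cite[Theorem A]{GR}, and Guralnick and Malle \cite[Theorem 1.4]{GM} extended it to $p$-elements of any order. The conjecture itself has been proved when $O_p(G)$ is abelian \cite[Theorem 6.2]{GTT}. For almost simple groups there is a version for arbitrary elements \cite[Theorem 1.2]{TV2}. The difficulty in general is that the hypothesis does not visibly pass to $G/O_p(G)$, because a $p$-singular commutator may have a $p$-regular image.

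Our main result proves the conjecture and, for odd primes, removes the restriction on the order of the $p$-element.

\begin{theorem}\label{th1}
Let $G$ be a finite group, let $p$ be an odd prime and let $x\in G$ be a $p$-element. Then $x\in O_p(G)$ if and only if every nontrivial commutator $[x,g]$ with $g\in G$ is $p$-singular.
\end{theorem}

\begin{corol}\label{cor1}
The conjecture of Guralnick and Robinson holds for every prime.
\end{corol}

Both hypotheses of Theorem \ref{th1} are needed, even to conclude that $x$ lies in the solvable radical of $G$. The failure of the theorem for $p=2$ was observed in \cite{GTT}, using an element of order $8$ in $\GL_2(3)$. The first example below is a nonsolvable version of this observation.

\begin{ex}\label{ex1}
Let $n\geq 5$ and let $e_1,\dots,e_n$ be the standard anticommuting generators of the real Clifford algebra. Let $G\leq \mathrm{Spin}(n)$ be generated by the elements $x_{ij}=(1+e_ie_j)/\sqrt2$ with $i\neq j$. These have order $8$ and are permuted by $G$, and $G$ is an extension of a $2$-group by $\Sym_n$ in which $x_{ij}$ maps to $(i,j)$. If two of them, say $a$ and $b$, commute, then $a^{-1}b$ is a $2$-element. Otherwise $a^{-1}b=(1+I)(1+J)/2$ for anticommuting square roots $I,J$ of $-1$, and this element has order $6$. So all nontrivial commutators $[x_{12},g]$ have even order.
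\end{ex}

\begin{ex}\label{ex2}
Let $n\geq 5$, let $V$ be the permutation module for $\Sym_n$ over $\FF_3$ with basis $(e_t)$ indexed by the transpositions, and let $G=V\rtimes\Sym_n$. The element $x=e_tt$ has order $6$. Let $y$ be a conjugate of $x$ with image $s$ in $\Sym_n$. If $s=t$, then $x^{-1}y\in V$. If $st\neq ts$, then $x^{-1}y$ maps to a $3$-cycle. In the remaining case, the coefficient of $e_t$ defines a homomorphism $V\la s,t\ra\to\FF_3$ sending $x$ to $1$ and $y$ to $0$. Hence all nontrivial commutators $[x,g]$ are $3$-singular.
\end{ex}

Theorem \ref{th1} provides one nontrivial $p$-regular commutator. The next result shows that there are enough of them to generate the largest subgroup that one could hope for. We write $O^p(X)$ for the subgroup generated by all $p$-regular elements of a group $X$, and $K^{-1}K=\{a^{-1}b: a,b\in K\}$. When $K=x^G$, this set consists of the conjugates of the commutators $[x,g]$.

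\begin{theorem}\label{th2}
Let $G$ be a finite group, let $p$ be an odd prime and let $K$ be a conjugacy class of $p$-elements of $G$. Then the $p$-regular elements of $K^{-1}K$ generate $O^p(\la K\ra)$.
\end{theorem}

To deal with $O_p(G)$ we use the following result. Here $x^N=\{x^n:n\in N\}$.

\begin{theorem}\label{th3}
Let $N$ be a normal subgroup of odd order of a finite group $G$, and let $x_1,\dots,x_k\in G$. Suppose that $G=\la x_1^{n_1},\dots,x_k^{n_k}\ra$ for all $n_1,\dots,n_k\in N$. Then
\[
x_1^Nx_2^N\cdots x_k^N=x_1x_2\cdots x_k\,[N,G].
\]
Moreover, each element of this coset equals $x_1^{n_1}\cdots x_k^{n_k}$ for the same number of tuples $(n_1,\dots,n_k)\in N^k$.
\end{theorem}

When $N$ lies in the Frattini subgroup $\Phi(G)$, the displayed equality is essentially the lifting theorem of Guralnick and Tiep \cite{GT}, and the division of our proof into an abelian and an extraspecial case follows theirs. The Frattini case does not suffice here. In a minimal counterexample to Theorem \ref{th1}, nothing prevents $O_p(G)$ from having proper supplements that contain no conjugate of $x$. The hypothesis of Theorem \ref{th3} allows for these. It reduces Theorem \ref{th1} to cyclic extensions of quasi-simple groups, and the classification of finite simple groups is used only at that point.

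Our last result concerns pairs of conjugate subgroups. A question of Flavell, recorded in \cite[Section 1]{TV1}, asks whether every self-normalizing subgroup of a finite non-abelian simple group has two conjugates that generate the group. The answer is negative, and no bounded number of conjugates is enough.

\begin{theorem}\label{th4}
For every odd $n\geq 17$, the simple group $\SL_n(2)$ has a self-normalizing subgroup $H$ such that any collection of fewer than $n/14$ conjugates of $H$ generates a proper subgroup.
\end{theorem}

All groups below are finite, apart from algebraic groups. Our references are \cite{Navarro} for block theory and \cite{atlas,GLS} for simple groups.

Section \ref{sec2} contains the auxiliary results. Theorems \ref{th1}--\ref{th3} and Corollary \ref{cor1} are proved in Section \ref{sec3}, and Theorem \ref{th4} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

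We begin with extraspecial normal subgroups. The following lemma is an elementary form of a fact from Isaacs' theory of fully ramified sections of odd order \cite{Isaacs}.

\begin{lem}\label{lem:extraspecial}
Let $p$ be an odd prime and let $E\unlhd G$ be an extraspecial group of exponent $p$ whose center $Z$ is central in $G$. Then $G$ has a proper subgroup $H$ with the following property: for every $x\in G$, either $x^E\cap H\neq\emptyset$ or $xZ\subseteq x^E$.
\end{lem}

\begin{proof}
Let $V=E/Z$. Commutation defines a nondegenerate $G$-invariant alternating form on $V$. Let $\mathcal I$ be the set of automorphisms of $E$ that induce $-1$ on $V$. They all centralize $Z=E'$. The group $E$ is a central product of groups $\la a,b\ra$ of order $p^3$ and exponent $p$, and inverting all these generators defines an element $\tau\in\mathcal I$. The automorphisms that are trivial on $V$ correspond to $\Hom(V,Z)$, so $|\mathcal I|=|V|$.

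Now $G$ acts on $\mathcal I$ by conjugation. Let $H$ be the stabilizer of $\tau$. An element $e\in E$ lies in $H$ if and only if $e$ and $e^{-1}$ induce the same automorphism of $E$. As $p$ is odd, this gives $H\cap E=Z$. Therefore $H<G$, the group $E$ is transitive on $\mathcal I$, and $G=HE$.

Again because $p$ is odd, every coset of $Z$ in $E$ contains exactly one element inverted by $\tau$. These elements are permuted by $H$. It follows that $C_E(h)$ maps onto $C_V(h)$ for every $h\in H$.

Write $x=he$ with $h\in H$ and $e\in E$. If $eZ\in[V,h]$, then $e=[h,a]z$ for some $a\in E$ and $z\in Z$, so $x=(hz)^a$ with $hz\in H$. Suppose that $eZ\notin[V,h]=C_V(h)^\perp$. Then there is $w\in C_E(h)$ with $[e,w]\neq 1$. Since $x^{w^j}=x[e,w]^j$ for all $j$, we obtain $xZ\subseteq x^E$.
\end{proof}

Let $x\in G$ be a $p$-element and let $K=x^G$. We say that $(G,x)$ satisfies $(*)$ if
\begin{equation}\tag{$*$}
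\text{the identity is the only $p$-regular element of $K^{-1}K$.}
\end{equation}
This is the commutator condition of Theorem \ref{th1}. Part $(iii)$ of the next lemma uses the argument of \cite[Lemma 2.5]{TV2}.

\begin{lem}\label{lem:basic}
Suppose that $(G,x)$ satisfies $(*)$.

$(i)$ If $y\in x^G$ and $y\in H\leq G$, then $(H,y)$ satisfies $(*)$. If $N$ is a normal $p'$-subgroup of $G$, then $(G/N,xN)$ satisfies $(*)$.

$(ii)$ The element $x$ centralizes every $p'$-subgroup that it normalizes.

$(iii)$ The element $x$ normalizes every component of $G$.
\end{lem}

\begin{proof}
Parts $(i)$ and $(ii)$ follow from the definition. Let $L$ be a component with $L^x\neq L$, and choose a $p$-regular element $a\in L-Z(L)$. Since $[L,L^x]=1$, the elements $a$ and $a^x$ commute and are distinct. So $[x,a]=(a^x)^{-1}a$ is nontrivial and $p$-regular, contrary to $(*)$.
\end{proof}

For a $p$-block $b$, put $d(b)=\sum_{\chi\in\Irr(b)}\chi(1)^2$. The next lemma adapts to arbitrary blocks and to central extensions a computation made for characters of defect zero in \cite[Section 3]{TV2}.

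\begin{lem}\label{lem:block}
Suppose that $(G,x)$ satisfies $(*)$. Let $Z$ be a central $p$-subgroup of $G$ and let $b$ be a $p$-block of $G/Z$.

$(i)$ The class size $|x^G|$ divides $|Z|\,d(b)$.

$(ii)$ If $b$ has defect zero, then $x\in Z$.
\end{lem}

\begin{proof}
By \cite[Theorem 9.10]{Navarro}, there is a $p$-block $B$ of $G$ such that $\Irr(b)$ consists of the members of $\Irr(B)$ with $Z$ in their kernel. Moreover, if $D$ is a defect group of $B$, then $D/Z$ is a defect group of $b$.

By block orthogonality, $\rho=\sum_{\chi\in\Irr(B)}\chi(1)\chi$ vanishes on $p$-singular elements. Averaging $\rho$ over $Z$ gives $\rho(1)=|Z|\,d(b)$. Let $K=x^G$. The class sum of $K$ acts as the scalar $|K|\chi(x)/\chi(1)$ in a representation affording $\chi$. Hence $(*)$ yields
\[
|Z|\,d(b)=\rho(1)=\sum_{y\in K}\rho(x^{-1}y)=|K|\sum_{\chi\in\Irr(B)}|\chi(x)|^2 .
\]
The last sum is an algebraic integer, which proves $(i)$. Also, $\chi(x)\neq0$ for some $\chi\in\Irr(B)$, so the $p$-element $x$ is conjugate to an element of $D$ by \cite[Corollary 5.9]{Navarro}. This proves $(ii)$.
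\end{proof}

\begin{lem}\label{lem:sporadic}
Let $S$ be a sporadic simple group or the Tits group, and let $p$ be an odd prime. Suppose that $S$ has no $p$-block of defect zero. Then $p=3$, the group $S$ has no element of order $33$, and $S$ has a $3$-block $b$ with $11\nmid d(b)$.
\end{lem}

\begin{proof}
By \cite[Corollary 2]{GO}, we have $p=3$ and $S$ is $\mathrm{Suz}$ or $\mathrm{Co}_3$. By the Atlas \cite{atlas}, $|S|_3=3^7$, there is no element of order $33$, and exactly three irreducible characters have degree divisible by $3^6$. Their degrees are
\[
3^6\cdot 26,\ \ 3^6\cdot 260,\ \ 3^6\cdot 286\quad(\mathrm{Suz}),\qquad
3^6\cdot 125,\ \ 3^6\cdot 128,\ \ 3^6\cdot 253\quad(\mathrm{Co}_3).
\]
By Brauer's theory of blocks of defect one, these three characters form a $3$-block $b$. In both cases $d(b)/3^{12}\equiv 4^2+7^2\equiv 10\pmod{11}$.
\end{proof}

By a \emph{simple group of Lie type in characteristic $r$} we mean a non-abelian simple group of the form $\mathbf L^F/Z(\mathbf L^F)$, where $\mathbf L$ is a simple simply connected algebraic group in characteristic $r$ and $F$ is a Steinberg endomorphism. With this convention, every non-abelian finite simple group is alternating, sporadic, the Tits group, or of Lie type.

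\begin{lem}\label{lem:Lie}
Let $S$ be a simple group of Lie type in characteristic $r$. Let $L$ be quasi-simple with $L/Z(L)=S$ and $r\nmid|Z(L)|$, and let $\mathrm{St}$ be the Steinberg character of $L$.

$(i)$ We have $\mathrm{St}(c)=\pm|C_L(c)|_r$ for every $r$-regular $c\in L$. Every other irreducible character of $L$ lies in an $r$-block of maximal defect.

$(ii)$ The building of $L$, whose simplices are the proper parabolic subgroups, has exactly one nonzero reduced rational homology group, and this group affords $\mathrm{St}$.

$(iii)$ If $S\leq X\leq\Aut(S)$ with $r\nmid|X:S|$, and $P$ is a proper parabolic subgroup of $S$, then $C_X(O_r(P))\leq O_r(P)$.
\end{lem}

\begin{proof}
The exceptional part of the Schur multiplier of $S$ is an $r$-group \cite[Section 6.1]{GLS}, so $L$ is a central quotient of $\mathbf L^F$. Now $(i)$ follows from \cite[Theorem 6.5.9]{Carter} and \cite{Humphreys}, and $(ii)$ is the Solomon--Tits theorem \cite{Solomon}. In $(iii)$, put $M=N_X(O_r(P))$. Then $O_r(M)=O_r(P)$, and $F^*(M)=O_r(M)$ by \cite[Corollary 3.1.4]{GLS}.
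\end{proof}

Gow \cite{Gow} showed that the product of two regular semisimple classes in a simple group of Lie type contains every nontrivial semisimple element. We use his method to obtain a statement that allows outer automorphisms.

\begin{prop}\label{prop:Gow}
Let $L$ be as in Lemma \ref{lem:Lie}, and suppose that $L\unlhd G=L\la x\ra$, where $x$ is $r$-regular and normalizes no proper parabolic subgroup of $L$. Let $K=x^G$. Then every $r$-regular element $c\in L-Z(L)$ lies in $K^{-1}K$.
\end{prop}

\begin{proof}
Let $C=c^G$ and put $\omega_\chi=|C|\chi(c)/\chi(1)$ for $\chi\in\Irr(G)$. The number of pairs $(a,b)\in K\times K$ with $a^{-1}b\in C^{-1}$ is $|K|^2\Sigma/|G|$, where
\[
\Sigma=\sum_{\chi\in\Irr(G)}|\chi(x)|^2\omega_\chi .
\]
As $K^{-1}K$ is closed under inversion and conjugation, it is enough to show that $\Sigma\neq0$. We compute $\Sigma$ modulo a maximal ideal $\mathfrak r$ containing $r$ in the ring of algebraic integers. Note that $r\nmid|G:L|$, and that $r$ divides $|C|$ by Lemma \ref{lem:Lie}$(iii)$ applied to a Borel subgroup.

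Suppose that $\chi$ does not lie over $\mathrm{St}$. By Lemma \ref{lem:Lie}$(i)$, its $r$-block covers a block of $L$ of maximal defect, and so has maximal defect itself. Since $r$ divides $|C|$, we get $\omega_\chi\in\mathfrak r$ by \cite[Theorem 4.4]{Navarro}.

The group $G$ acts on the building of $L$, so the homology group in Lemma \ref{lem:Lie}$(ii)$ affords an extension $\psi$ of $\mathrm{St}$ to $G$. As $x$ stabilizes no simplex, the Hopf trace formula gives $\psi(x)=\pm1$. The characters over $\mathrm{St}$ are the $|G:L|$ products $\chi=\lambda\psi$ with $\lambda\in\Irr(G/L)$. Each of them satisfies $|\chi(x)|=1$ and
\[
\omega_\chi=|C|\,\mathrm{St}(c)/\mathrm{St}(1)=\pm|C|_{r'},
\]
with a sign independent of $\lambda$. Hence $\Sigma\equiv\pm|G:L|\,|C|_{r'}\not\equiv0\pmod{\mathfrak r}$.
\end{proof}

\section{Commutators of $p$-elements}\label{sec3}

We start with Theorem \ref{th3}, on which the other results of this section depend.

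\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Consider the element
\[
\sigma=\sum_{n_1,\dots,n_k\in N}x_1^{n_1}\cdots x_k^{n_k}
\]
of the group algebra $\mathbb CG$. It is supported on the coset $x_1\cdots x_k[N,G]$. For $B\unlhd G$, write $e_B=|B|^{-1}\sum_{b\in B}b$. The theorem asserts that $\sigma=\sigma e_{[N,G]}$. So we must show that $\rho(\sigma)=0$ for every irreducible complex representation $\rho$ of $G$ that is nontrivial on $[N,G]$.

The hypothesis passes to $G/\ker\rho$, and $\sigma$ maps to a multiple of the corresponding element for that group. We may therefore assume that $\rho$ is faithful. Then $Z(G)$ is cyclic and $N\nleq Z(G)$. It now suffices to find $1\neq B\unlhd G$ with $\sigma=\sigma e_B$, because $\rho(e_B)=0$ for such a subgroup.

Choose $E\leq N$ minimal subject to being normal and noncentral in $G$.

\smallskip
(1) Assume that $E$ is abelian. Fix $y_i\in x_i^N$ for $1\leq i\leq k$, and put $w_i=y_{i+1}\cdots y_k$ and $z_i=y_i^{w_i}$. For $a_1,\dots,a_k\in E$ we have
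\[
y_1^{a_1}\cdots y_k^{a_k}=y_1\cdots y_k\,f(a_1,\dots,a_k),\quad\text{where}\quad f(a_1,\dots,a_k)=\prod_{i=1}^k[y_i,a_i]^{w_i}.
\]
The map $f:E^k\to E$ is a homomorphism with image $B=\prod_i[E,z_i]$. Descending induction on $i$ gives $\la z_i,\dots,z_k\ra=\la y_i,\dots,y_k\ra$, so the $z_i$ generate $G$. Each $z_i$ normalizes $B$ and centralizes $E/B$. Hence $B=[E,G]$, which is nontrivial and does not depend on the $y_i$.

Thus the sum of $y_1^{a_1}\cdots y_k^{a_k}$ over $E^k$ is a multiple of $y_1\cdots y_ke_B$. Grouping the terms of $\sigma$ according to the cosets of $E^k$ in $N^k$, we conclude that $\sigma=\sigma e_B$.

\smallskip
(2) Assume that $E$ is non-abelian. Every proper characteristic subgroup of $E$ is central in $G$. By the odd order theorem $E$ is solvable, so $E'\leq Z(G)$. Hence $E$ is nilpotent, and by minimality it is a $p$-group for some odd prime $p$. Also $Z:=Z(E)$ is central in $G$, hence cyclic, and $\Phi(E)\leq Z$.

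For $a,b\in E$ we have $[a,b]^p=[a^p,b]=1$. Since $p$ is odd, $a\mapsto a^p$ is a homomorphism $E\to Z$. Its kernel is characteristic with cyclic quotient, so it is not central in $E$ and must equal $E$. Thus $E$ has exponent $p$ and $|Z|=p$, and $E$ is extraspecial.

Let $H<G$ be given by Lemma \ref{lem:extraspecial}. If every $x_i$ had an $E$-conjugate in $H$, then these conjugates would not generate $G$. So $x_iZ\subseteq x_i^E$ for some $i$, and $x_i^N$ is a union of cosets of the central subgroup $Z$. As $\sigma$ is a multiple of the product of the sums of the sets $x_1^N,\dots,x_k^N$, we obtain $\sigma=\sigma e_Z$.
\end{proof}

We will apply the theorem in the following form.

\begin{lem}\label{lem:lift}
Let $p$ be an odd prime, let $Q$ be a normal $p$-subgroup of $G$, and let $x,y\in G$. Suppose that $G=\la x^a,y^b\ra$ for all $a,b\in Q$, and that the image of $x^{-1}y$ in $G/[Q,G]$ is $p$-regular. Then the $p'$-part of $x^{-1}y$ equals $(x^a)^{-1}y^b$ for some $a,b\in Q$.
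\end{lem}

\begin{proof}
Let $c$ be the $p'$-part of $x^{-1}y$. The $p$-part $x^{-1}yc^{-1}$ lies in $[Q,G]$. By Theorem \ref{th3} applied to $x^{-1},y,c^{-1}$, we have $(x^{-1})^Q\,y^Q\,(c^{-1})^Q=[Q,G]$. This set contains $1$, so $(x^a)^{-1}y^b=c^d$ for some $a,b,d\in Q$. Now conjugate by $d^{-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
If $x\in O_p(G)$, then every $[x,g]$ is a $p$-element. For the converse, choose a pair $(G,x)$ satisfying $(*)$ with $x\notin O_p(G)$ and with $|G|$ as small as possible. Let $K=x^G$.

\smallskip
(1) If $a,b\in K$, then $\la a,b\ra$ is either a $p$-group or $G$. Indeed, if $H<G$, then $K\cap H\subseteq O_p(H)$ by Lemma \ref{lem:basic}$(i)$ and the minimality of $G$.

\smallskip
(2) $Q:=O_p(G)$ is central in $G$. Suppose that $[Q,G]\neq1$. The image of $x$ in $G/[Q,G]$ lies outside $O_p(G/[Q,G])=Q/[Q,G]$. By minimality, there is $y\in K$ such that the image of $x^{-1}y$ in $G/[Q,G]$ is nontrivial and $p$-regular. In particular, the $p'$-part $c$ of $x^{-1}y$ is nontrivial.

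For $a,b\in Q$, the group $\la x^a,y^b\ra Q=\la x,y\ra Q$ contains $c$. So $\la x^a,y^b\ra$ is not a $p$-group, and it equals $G$ by (1). Lemma \ref{lem:lift} now gives $c\in K^{-1}K$, which contradicts $(*)$.

\smallskip
(3) $G=L\la x\ra$ for a normal quasi-simple subgroup $L$, and $C_G(L)=Z(G)$ is a $p$-group. By (2) and Lemma \ref{lem:basic}$(ii)$, $x$ centralizes the Fitting subgroup $F(G)$. Since $x\notin F(G)$ and $C_G(F^*(G))\leq F(G)$, some component $L$ of $G$ is not centralized by $x$. By Lemma \ref{lem:basic}$(iii)$, $x$ normalizes $L$. As $O_p(L\la x\ra)$ centralizes $L$, it does not contain $x$, and minimality gives $G=L\la x\ra$.

The group $C_G(L)$ is cyclic modulo its central subgroup $Z(L)$. So it is abelian and lies in $F(G)$. It is then centralized by both $x$ and $L$, whence $C_G(L)=Z(G)$. Finally, $x$ acts nontrivially on $L/Z(L)$, so $G/O_{p'}(Z(G))$ is also a counterexample by Lemma \ref{lem:basic}$(i)$. Thus $O_{p'}(Z(G))=1$.

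\smallskip
Put $Z=Z(G)$ and $\overline G=G/Z$. Then $\overline G=S\la\overline x\ra$ is almost simple with socle $S\cong L/Z(L)$, and $\overline x$ is a nontrivial $p$-element. We go through the possibilities for $S$.

\smallskip
(4) Assume that $S$ is of Lie type in characteristic $r\neq p$. Then $r$ divides neither $|Z(L)|$ nor $|\overline G:S|$. If $x$ normalized a proper parabolic subgroup $P$ of $L$, then it would centralize $O_r(P)$ by Lemma \ref{lem:basic}$(ii)$. By Lemma \ref{lem:Lie}$(iii)$, $\overline x$ would be an $r$-element, which it is not. So Proposition \ref{prop:Gow} applies.

By Burnside's $p^aq^b$-theorem, $|S|$ has a prime divisor $\ell\notin\{p,r\}$. Any noncentral $\ell$-element of $L$ then lies in $K^{-1}K$, contrary to $(*)$.

\smallskip
(5) Assume that $S$ is of Lie type in characteristic $p$. The Steinberg character of $S$ is $\overline G$-invariant and has $p$-defect zero. Since $\overline G/S$ is a cyclic $p$-group, its extensions to $\overline G$ form a single $p$-block $b$ by \cite[Corollary 9.6]{Navarro}. Thus $d(b)=|\overline G:S|\,|S|_p^2$, and $|K|$ is a power of $p$ by Lemma \ref{lem:block}$(i)$.

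If $T$ is a Sylow $p$-subgroup of $G$ containing $x$, it follows that $G=C_G(x)T$. Then $K=x^T\subseteq T$, so $x\in O_p(G)$, a contradiction.

\smallskip
In the remaining cases $\Out(S)$ is a $2$-group, so $\overline G=S$.

\smallskip
(6) Assume that $S$ is sporadic or the Tits group. By Lemma \ref{lem:block}$(ii)$, $S$ has no $p$-block of defect zero. Lemmas \ref{lem:sporadic} and \ref{lem:block}$(i)$ show that $p=3$ and $11\nmid|K|$. Here $S$ is $\mathrm{Suz}$ or $\mathrm{Co}_3$, so $11$ divides $|S|$ and $\overline x$ commutes with an element of order $11$. This is impossible, as $S$ has no element of order $33$.

\smallskip
(7) Assume that $S=\Alt_n$ with $n\geq5$. Suppose first that $\overline x$ has a cycle $(1,2,\dots,m)$ with $m\geq5$. Then $p\geq5$ or $n\geq9$, so $p$ does not divide the order of the Schur multiplier of $S$. Hence $G=L\times Z$ with $L=\Alt_n$. As in \cite[Section 3]{TV2}, we compute
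\[
[x,(1,3,2)]=(1,3,4)\quad\text{and}\quad[x,(1,2)(3,4)]=(1,2,4,5,3).
\]
At least one of these is $p$-regular, contrary to $(*)$.

So $p=3$ and $\overline x$ is a product of disjoint $3$-cycles. If $\overline x=(1,2,3)$, let $A$ be the four-group $\la(1,2)(3,4),(1,3)(2,4)\ra$. If $\overline x$ has cycles $(1,2,3)$ and $(4,5,6)$, let $A=\la(1,4)(2,5),(2,5)(3,6)\ra$. In either case $\overline x$ normalizes $A$ without centralizing it. The preimage of $A$ in $G$ has a unique Sylow $2$-subgroup, which $x$ normalizes but does not centralize. This contradicts Lemma \ref{lem:basic}$(ii)$, and no case remains.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
For odd $p$, this is a special case of Theorem \ref{th1}. The case $p=2$ is classical. If an involution $x$ lies outside $O_2(G)$, then by the Baer--Suzuki theorem some dihedral group $\la x,x^g\ra$ is not a $2$-group. So $x$ inverts an element $t\neq1$ of odd order, and $[x,t]=t^2$ is nontrivial and $2$-regular.
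\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Let $x\in K$. The $p$-regular elements of $K^{-1}K$ generate a normal subgroup of $G$ contained in $O^p(\la K\ra)$. So it suffices to prove the following statement: if $N\unlhd G$ contains every $p$-regular element of $K^{-1}K$, then $xN\in O_p(G/N)$. Take a counterexample with $|G|$ minimal.

\smallskip
(1) If $H<G$ and $y\in K\cap H$, then $yN\in O_p(HN/N)$. This follows from minimality, applied to $H$, $y$ and $H\cap N$.

\smallskip
(2) $N$ has a normal Sylow $p$-subgroup $Q$. Indeed, let $Q$ be the intersection of $N$ with a Sylow $p$-subgroup of $G$ containing $x$. Then $x\in N_G(Q)$, and $G=N_G(Q)N$ by the Frattini argument. By (1), $N_G(Q)=G$.

\smallskip
(3) $Q$ is central in $G$. Otherwise, minimality applied to $G/[Q,G]$ yields $y\in K$ such that $x^{-1}y$ lies outside $N$ and is $p$-regular modulo $[Q,G]$. Its $p'$-part $c$ then also lies outside $N$. For $a,b\in Q$, the group $\la x^a,y^b\ra N/N$ contains $cN$ and so is not a $p$-group. By (1), $\la x^a,y^b\ra=G$. Lemma \ref{lem:lift} gives $c\in K^{-1}K$, so $c\in N$, a contradiction.

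\smallskip
By (3) and the Schur--Zassenhaus theorem, $N=Q\times R$ with $R=O_{p'}(N)$. All $p$-regular elements of $N$ lie in $R$, and an element of $G$ is $p$-regular if and only if its image in $G/R$ is. Hence $(G/R,xR)$ satisfies $(*)$. Theorem \ref{th1} gives $xR\in O_p(G/R)$, and so $xN\in O_p(G/N)$, contrary to the choice of $G$.
\end{proof}

\section{Self-normalizing subgroups}\label{sec4}

The construction rests on a classical fact: four subspaces of a vector space of large dimension can have only scalars in their common stabilizer. We use the configuration attached to a Kronecker pencil.

\begin{lem}\label{lem:four}
Let $m\geq1$. A vector space $W$ of dimension $2m+1$ over $\FF_2$ has subspaces $W_1,\dots,W_4$ such that only the identity of $\GL(W)$ stabilizes each of them.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the spaces of polynomials in $\FF_2[t]$ of degree at most $m-1$ and at most $m$, respectively. Put $W=A\oplus B$ and
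\[
W_1=A\oplus0,\quad W_2=0\oplus B,\quad W_3=\{(f,f):f\in A\},\quad W_4=\{(f,tf):f\in A\}.
\]
An element stabilizing all four subspaces has the form $(\alpha,\beta)\in\GL(A)\times\GL(B)$, where $\beta(f)=\alpha(f)$ and $\beta(tf)=t\alpha(f)$ for $f\in A$. Therefore $\beta(t^i)=t^i\beta(1)$ for $0\leq i\leq m$. Since $\beta(t^m)\in B$, the nonzero polynomial $\beta(1)$ is constant. So $\beta=1$ and $\alpha=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
Write $n=2m+15$ and take $W,W_1,\dots,W_4$ from Lemma \ref{lem:four}. Let
\[
V=W\oplus U_1\oplus U_2\oplus U_3\oplus U_4,\quad\text{where }\dim U_i=i+1,
\]
and let $G=\GL(V)=\SL_n(2)$. Let $H$ consist of the elements of $G$ that fix $W$ pointwise and stabilize each of the subspaces $V_i=U_i\oplus W_i$. Then $H$ contains $\GL(U_1)\times\dots\times\GL(U_4)$, as well as the unipotent elements given by $\Hom(U_i,W_i)$ for each $i$. Consequently,
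\[
C_V(H)=W\quad\text{and}\quad[U_i\oplus W,H]=V_i .
\]
Moreover, $V/W$ is the direct sum of the irreducible $H$-modules $(U_i\oplus W)/W$, whose dimensions are distinct.

Let $g\in N_G(H)$. By these remarks, $g$ stabilizes $W$, then each $U_i\oplus W$, and then each $V_i$. So it stabilizes each $W_i=V_i\cap W$, and it fixes $W$ pointwise by Lemma \ref{lem:four}. Thus $g\in H$, and $H$ is self-normalizing.

Finally, $W$ has codimension $14$ in $V$. If $d<n/14$, then any $d$ conjugates of $H$ have a common nonzero fixed vector, and so they do not generate $G$.
\end{proof}

\end{document}
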